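\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\val}{\mathsf{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp stability inequalities for Skorokhod embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
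\maketitle

\begin{abstract}
We determine how the set of Skorokhod embeddings of finitely many probability
measures in a one-dimensional Brownian motion depends on these measures. Any
embedding can be corrected into an embedding of any other admissible marginals,
in such a way that the expected change of local time at each level is at most
twice the sum of the $W_1$ distances between the marginals. The constant $2$ is
optimal for every number of marginals, and the correction uses neither
randomisation nor moments of order larger than one. For one marginal with a
moment of some order $p>1$ and a deterministic starting point, we show that the
optimal modulus of continuity for the uniform distance between the stopped
paths is $\eps\ln(1/\eps)$. We deduce sharp stability estimates for the optimal
Skorokhod embedding problem, and convergence rates for the model-free price
bounds computed from finitely many call options.
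\end{abstract}

\section{Introduction}

For $\mu$ in the set $\mathcal P_1(\R)$ of probability measures on $\R$ with
finite first moment, we denote by $F_\mu$ the cumulative distribution function
and by $u_\mu(x)=\int_\R|x-y|\,\mu(dy)$ the potential of $\mu$. The Wasserstein
distance between $\mu,\nu\in\mathcal P_1(\R)$ is
$W_1(\mu,\nu)=\int_\R|F_\mu(x)-F_\nu(x)|\,dx$, and the convex order
$\mu\le_{cx}\nu$ holds iff the means are equal and $u_\mu\le u_\nu$. Let $B$ be
a real Brownian motion with respect to a filtration $(\F_t)_{t\ge0}$ satisfying
the usual conditions, with initial law $\mu_0\in\mathcal P_1(\R)$ and local
times $(L^x_t)_{x\in\R,t\ge0}$. Let $\T$ be the set of a.s.\ finite stopping
times $\tau$ such that $(B_{t\wedge\tau})_{t\ge0}$ is uniformly integrable. For
$\bmu=(\mu_1,\dots,\mu_m)\in\mathcal P_1(\R)^m$, the set of Skorokhod embeddings
of $\bmu$ is
\[
\T(\bmu)=\{(\tau_1,\dots,\tau_m)\in\T^m\mid \tau_1\le\dots\le\tau_m
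\text{ and }B_{\tau_k}\sim\mu_k\text{ for all }k\}.
\]
It is non-empty iff $\mu_0\le_{cx}\mu_1\le_{cx}\dots\le_{cx}\mu_m$, in which
case we call $\bmu$ admissible.

We prove that embeddings depend on their marginals in a Lipschitz way: if $\bmu$
and $\bnu$ are admissible, then
\begin{equation}\label{eq:main}
\forall\tau\in\T(\bmu),\ \exists\sigma\in\T(\bnu),\ \forall k\le m,\quad
\sup_{x\in\R}\E\big[|L^x_{\tau_k}-L^x_{\sigma_k}|\big]
\le2\sum_{j=1}^kW_1(\mu_j,\nu_j).
\end{equation}
The constant $2$ cannot be lowered, and the errors made at the successive dates
can indeed add up. The right-hand side may be replaced by
$(4k-1)\max_j\|u_{\mu_j}-u_{\nu_j}\|_\infty$, a quantity which only involves the
prices of call options. Since Tanaka's formula bounds the left-hand side from
below by $\|u_{\mu_k}-u_{\nu_k}\|_\infty$, the map $\bmu\mapsto\T(\bmu)$ is
bi-Lipschitz for the corresponding Hausdorff distance. Integration in $x$ gives
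estimates of $\E[|\tau_k-\sigma_k|]$.

Rewards which depend on the whole trajectory call for the random distance
\[
d(s,t)=\sqrt{|s-t|}+\sup_{r\ge0}|B_{r\wedge s}-B_{r\wedge t}|,\qquad s,t\ge0.
\]
In general, $\E[d(\tau_k,\sigma_k)]$ is only of the order of the square root of
the error on the marginals. For instance, if $\mu_0=\nu=\mathcal N(0,1)$ and
$\mu=\mathcal N(0,1+\eps)$, then $\tau=\eps$ embeds $\mu$, the only embedding
of $\nu$ is $\sigma=0$, and $W_1(\mu,\nu)\le\eps/2$. Our second result is that
this loss almost disappears in the classical setting $m=1$, $B_0=0$. With
$\omega(\eps)=\eps\ln(2+1/\eps)$ and $\omega(0)=0$, if the moments of order
$p>1$ of $\mu$ and $\nu$ are at most $1$, then for each $\tau\in\T(\mu)$ there
is a randomised embedding $\sigma$ of $\nu$ such that
\begin{equation}\label{eq:log}
\E[d(\tau,\sigma)]\le C_p\,\omega\big(W_1(\mu,\nu)\big).
\end{equation}
The logarithm cannot be removed.

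These questions arise in the optimal Skorokhod embedding problem, which consists
in maximising an expected reward over $\T(\bmu)$. It originates in the work of
Hobson \cite{Hobson} on model-free option pricing. We refer to Ob\l\'oj
\cite{Obloj} for a survey of embeddings, and to Beiglb\"ock, Cox and Huesmann
\cite{BCH,BCH2} and Guo, Tan and Touzi \cite{GTT} for the general theory with one
or several marginals. The marginals are only known through finitely many option
prices, so one needs to know how much the value moves with them. For the
martingale transport problem between two laws on $\R$, continuity of the value
is due to Backhoff-Veraguas and Pammer \cite{BP} and Wiesel \cite{Wiesel}.
Earlier quantitative results were given by Juillet \cite{Juillet} for the
left-curtain coupling and by Guo and Ob\l\'oj \cite{GO} for smooth costs.
Continuity fails in higher dimension, as shown by Br\"uckerhoff and Juillet
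\cite{BJ}. Beiglb\"ock, Jourdain, Margheriti and Pammer \cite{BJMP} prove an
approximation theorem for martingale couplings, without a rate, and announce the
stability of optimal Skorokhod embedding among its consequences.

The closest work is that of Guo \cite{Guo}, who studies convergence rates for
the value. For $m=1$, $B_0=0$ and a bounded reward which is Lipschitz for $d$
and invariant under time changes, he shows that the value is H\"older continuous
with exponent $(p-1)/(2p)$ for the L\'evy distance, under a bound on the moments
of order $p$. He also discusses several marginals. Inequality \eqref{eq:log}
doubles this exponent up to a logarithm, and requires neither boundedness nor
invariance under time changes (see Remark \ref{rk:Guo}). To our knowledge, no
modulus of continuity was known for the set $\T(\bmu)$ itself, and the optimal
modulus of the value was not known.

Section \ref{sec:correction} contains the proof of \eqref{eq:main}. We follow
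the given embedding for as long as the law of the stopped process stays below the
new target in the convex order, and then run the Brownian motion further until
it has exactly the target law. A scheme in two steps, where one first reaches a
law dominated by the target, also appears in \cite{BJMP}, and stopping under a
constraint on the potential goes back to Rost \cite{Rost} and Chacon and Walsh
\cite{CW}. The new point is a maximum principle for what is lost in the first
step. Paths are only interrupted at levels where the constraint is saturated.
Between such levels the expected local time of the discarded pieces is a convex
function, so it never exceeds the largest gap between the potentials.

Section \ref{sec:log} is devoted to \eqref{eq:log}. There it is not enough to
discard little local time: few paths should be modified. We select them by
stopping at a random level of a dyadic scale adapted to $\mu$, and use the
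maximum principle to reach an explicit intermediate law. The second step is then
performed with the martingale coupling of Jourdain and Margheriti \cite{JM}. The
consequences for the optimal embedding problem are drawn in Section
\ref{sec:OSEP}, and some standard facts are gathered in Section \ref{sec:app}.

Throughout, for $\tau\in\T$ we write $u_\tau$ for the potential of the law of
$B_\tau$. Tanaka's formula (Lemma \ref{lem:T}) reads
\begin{equation}\label{eq:tanaka}
u_\tau(x)=u_{\mu_0}(x)+\E[L^x_\tau],\qquad x\in\R.
\end{equation}
We set $\tau_0=\sigma_0=0$ and $\nu_0=\mu_0$. The constant $C_p$ depends only on
$p$ and may change from line to line.

\section{Correction of a Skorokhod embedding}\label{sec:correction}

\subsection{A simple example}

Let $m=1$ and $\tau\in\T(\mu)$. When $\mu\le_{cx}\nu$, any embedding
$\sigma\ge\tau$ of $\nu$ satisfies
$\E[|L^x_\sigma-L^x_\tau|]=u_\nu(x)-u_\mu(x)$ by \eqref{eq:tanaka}. The
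difficulty lies in the cases where $\tau$ has to be shortened. Suppose for
instance that $u_\nu(a)=u_{\mu_0}(a)$ for some $a\in\R$. An embedding of $\nu$
accumulates no local time at $a$, so it stops no later than the hitting time $H$
of $a$, and everything that $\tau$ does after $H$ must be discarded. This may
affect many paths and many levels. However, for all $x\in\R$,
\[
\E[L^x_\tau-L^x_{\tau\wedge H}]
=\E\big[(|B_\tau-x|-|a-x|)\1_{\{H<\tau\}}\big]
\le\E\big[|B_\tau-a|\1_{\{H<\tau\}}\big]
=\E[L^a_\tau]=u_\mu(a)-u_\nu(a).
\]
The loss is thus largest at the level where the paths are interrupted, and there
it equals the gap between the potentials. We now show that this remains true when
paths have to be interrupted at arbitrarily many levels.

\subsection{Maximal stopping times}

Let $\alpha\in\T$ and $\nu\in\mathcal P_1(\R)$ be such that the law of
$B_\alpha$ is smaller than $\nu$ in the convex order. Let $\theta$ be either an
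element of $\T$ such that $\theta\ge\alpha$, or the constant $+\infty$. We define
\[
\mathcal A(\alpha,\theta,\nu)=\{\rho\in\T\mid\alpha\le\rho\le\theta\text{ and }
u_\rho\le u_\nu\}.
\]
An element $\rho$ of this set is called maximal if every element $\rho'\ge\rho$
of the set is a.s.\ equal to $\rho$.

\begin{proposition}\label{prop:max}
The set $\mathcal A(\alpha,\theta,\nu)$ has a maximal element. Any maximal
element $\rho$ has the following properties.
\begin{enumerate}[(i)]
\item If $\theta=+\infty$, then $B_\rho\sim\nu$.
\item If $\theta\in\T$, then for all $x\in\R$,
\[
\E[L^x_\theta-L^x_\rho]=u_\theta(x)-u_\rho(x)\le\sup_{y\in\R}
\big(u_\theta(y)-u_\nu(y)\big).
\]
\end{enumerate}
\end{proposition}

Assertion (i) is a form of the classical embedding theorem \cite{CW,Rost}, and
(ii) is the maximum principle announced in the introduction. Both follow from the
location of the interrupted paths, which we determine first.

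\begin{lemma}\label{lem:contact}
Let $\rho$ be maximal in $\mathcal A(\alpha,\theta,\nu)$ and let
$G=\{x\in\R\mid u_\rho(x)<u_\nu(x)\}$. Then $\PP(\rho<\theta,\ B_\rho\in G)=0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:contact}]
By continuity of the potentials, $G$ is a countable union of bounded open
intervals $(a,b)$ such that $u_\nu-u_\rho\ge b-a$ on $[a,b]$. For such an
interval, let
\[
\rho'=\theta\wedge\inf\{t\ge\rho\mid B_t\notin(a,b)\}.
\]
Since $|B_t-B_\rho|\le b-a$ for $t\in[\rho,\rho']$, we have $\rho'\in\T$. The
function $u_{\rho'}(x)-u_\rho(x)=\E[L^x_{\rho'}-L^x_\rho]$ vanishes outside
$[a,b]$, and it is everywhere at most $\E[|B_{\rho'}-B_\rho|]\le b-a$. Hence
$u_{\rho'}\le u_\nu$, and $\rho'=\rho$ a.s.\ by maximality. As $\rho'>\rho$ on
$\{\rho<\theta,\ B_\rho\in(a,b)\}$, this event is negligible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:max}]
Write $\mathcal A$ for $\mathcal A(\alpha,\theta,\nu)$. Starting from
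$\rho_0=\alpha$, choose $\rho_{n+1}\ge\rho_n$ in $\mathcal A$ such that
\[
\E\Big[\frac1{1+\rho_{n+1}}\Big]\le2^{-n}+\inf\Big\{\E\Big[\frac1{1+\rho'}\Big]
\ \Big|\ \rho'\in\mathcal A,\ \rho'\ge\rho_n\Big\}.
\]
By Lemma \ref{lem:T} (c), the limit $\rho$ of this sequence is in $\mathcal A$.
If $\rho'\in\mathcal A$ and $\rho'\ge\rho$, letting $n\to+\infty$ yields
$\E[(1+\rho)^{-1}]\le\E[(1+\rho')^{-1}]$, so $\rho'=\rho$ a.s. Thus $\rho$ is
maximal.

Let now $\rho$ be any maximal element and $G$ the open set of Lemma
\ref{lem:contact}. Let $g:\R\to\R$ be a continuous function which vanishes at
infinity, is convex on each connected component of $G$, and is at most $c\ge0$
outside $G$. Then $g\le c$ on $\R$, because the limits of $g$ at the two ends,
finite or not, of each component are at most $c$.

If $\theta=+\infty$, the law of $B_\rho$ does not charge $G$. By Lemma
\ref{lem:pot}, the function $g=u_\nu-u_\rho$ vanishes at infinity and its second
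derivative on $G$ is the nonnegative measure $2\nu$. Since $g=0$ outside $G$, we
get $g\le0$. Hence $u_\rho=u_\nu$, which proves (i).

If $\theta\in\T$, take $g=u_\theta-u_\rho$. It vanishes at infinity, and
\[
g''(dx)=2\,\PP(B_\theta\in dx,\ \rho<\theta)-2\,\PP(B_\rho\in dx,\ \rho<\theta).
\]
The last measure does not charge $G$, so $g$ is convex on the components of $G$.
Outside $G$ we have $g=u_\theta-u_\nu$. The supremum $c$ of $u_\theta-u_\nu$ is
nonnegative, since this function vanishes at infinity. Therefore $g\le c$, which
proves (ii).
\end{proof}

\subsection{Stability inequality}

Let $\bmu$ and $\bnu$ be admissible. For $0\le k\le m$ we set
\[
e_k=u_{\mu_k}-u_{\nu_k},\qquad
\delta_k=\sum_{j=1}^k\sup_{x\in\R}\big(e_j(x)-e_{j-1}(x)\big),\qquad
\|\bmu-\bnu\|=\max_{1\le k\le m}\|e_k\|_\infty.
\]
In financial terms, $e_k/2$ is the difference between the prices of the calls
with the $k$-th maturity in the two models, and $(e_j-e_{j-1})/2$ is the
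difference between the prices of the calendar spreads.

\begin{theorem}\label{thm:main}
Let $\bmu$ and $\bnu$ be admissible and let $\tau\in\T(\bmu)$. There exists
$\sigma\in\T(\bnu)$ such that for all $1\le k\le m$ and $x\in\R$,
\begin{equation}\label{eq:precise}
\E\big[|L^x_{\tau_k}-L^x_{\sigma_k}|\big]\le2\delta_k-e_k(x)
\le\min\Big(2\sum_{j=1}^kW_1(\mu_j,\nu_j),\ (4k-1)\|\bmu-\bnu\|\Big).
\end{equation}
These bounds are sharp in the following sense. For all $m\ge1$ and $c<2$, there
exist $\mu_0$, admissible $\bmu\ne\bnu$ and $\tau\in\T(\bmu)$ such that every
$\sigma\in\T(\bnu)$ satisfies
\begin{equation}\label{eq:sharp}
\sup_{x\in\R}\E\big[|L^x_{\tau_m}-L^x_{\sigma_m}|\big]
\ge c\,m\max_{1\le k\le m}W_1(\mu_k,\nu_k)\ge c\,m\,\|\bmu-\bnu\|.
\end{equation}
\end{theorem}

The filtration is not enlarged in this statement. In particular, if $\tau$ is not
randomised, then $\sigma$ can be chosen not randomised. Before giving the proof,
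we translate \eqref{eq:precise} into estimates on the stopping times and on the
stopped paths.

\begin{corollary}\label{cor:time}
Let $\sigma$ be given by Theorem \ref{thm:main}, let $1\le k\le m$,
$D=(4k-1)\|\bmu-\bnu\|$ and $K>0$.
\begin{enumerate}[(i)]
\item If $\mu_k$ and $\nu_k$ are supported on $[-K,K]$, then
$\E[|\tau_k-\sigma_k|]\le2KD$.
\item If their moments of order $p>2$ are at most $K^p$, then
$\E[|\tau_k-\sigma_k|]\le C_pK^{\frac p{p-1}}D^{\frac{p-2}{p-1}}$.
\item If their moments of order $p>1$ are at most $K^p$, then
$\E[d(\tau_k,\sigma_k)]\le C_p\sqrt{KD}$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:time}]
We may suppose $D>0$. Let $\alpha=\tau_k\wedge\sigma_k$,
$\beta=\tau_k\vee\sigma_k$ and
$g(x)=\E[L^x_\beta-L^x_\alpha]=\E[|L^x_{\tau_k}-L^x_{\sigma_k}|]\le D$. By the
occupation formula,
\[
\E\Big[\int_\alpha^\beta f(B_t)\,dt\Big]=\int_\R f(x)g(x)\,dx
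\]
for all measurable $f\ge0$. By Lemma \ref{lem:T} (b),
\[
g(x)\le2\,\E\big[(|B_{\tau_k}|-|x|)^+\big]+2\,\E\big[(|B_{\sigma_k}|-|x|)^+\big].
\]
In case (i), $g$ therefore vanishes outside $[-K,K]$, and we take $f=1$. In case
(ii), $g(x)\le\min(D,4K^p|x|^{1-p})$. We take $f=1$ and split the integral at
$|x|=(K^p/D)^{1/(p-1)}$.

In case (iii), let $B^*=\sup_{t\le\beta}|B_t|$ and $f(x)=(K+|x|)^{-p}$. Then
$\beta-\alpha\le(K+B^*)^p\int_\alpha^\beta f(B_t)\,dt$. The inequalities of
Cauchy--Schwarz and Doob give
\[
\E\big[\sqrt{\beta-\alpha}\big]^2\le\E[(K+B^*)^p]\int_\R f(x)g(x)\,dx
\le C_pK^p\cdot DK^{1-p},
\]
and we conclude with \eqref{eq:davis}.
\end{proof}

\begin{remark}
The three exponents are optimal. For (i) and (ii), take $\mu_0=\mu_1=\delta_0$
and $\nu_1=(1-q)\delta_0+\frac q2(\delta_{-R}+\delta_R)$, so that
$\|\bmu-\bnu\|=qR$ and $\E[|\tau_1-\sigma_1|]=qR^2$. Then let $q\to0$ with $R=1$,
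or let $R\to+\infty$ with $q=R^{-p}$. For (iii), use the Gaussian example of the
introduction.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We construct $\sigma_k$ by induction on $k$, in such a way that
\[
b_k(x):=\E\big[(L^x_{\tau_k}-L^x_{\sigma_k})^+\big]\le\delta_k,\qquad x\in\R.
\]
This holds for $k=0$. Note that by \eqref{eq:tanaka}, as soon as
$B_{\sigma_k}\sim\nu_k$,
\begin{equation}\label{eq:over}
\E\big[(L^x_{\sigma_k}-L^x_{\tau_k})^+\big]=b_k(x)-e_k(x).
\end{equation}

Suppose that $\sigma_{k-1}$ has been constructed, and let
$\theta=\tau_k\vee\sigma_{k-1}\in\T$. Since $\tau_k\ge\tau_{k-1}$, we deduce from
\eqref{eq:over} at rank $k-1$ that
\[
u_\theta(x)-u_{\mu_k}(x)=\E\big[(L^x_{\sigma_{k-1}}-L^x_{\tau_k})^+\big]
\le b_{k-1}(x)-e_{k-1}(x).
\]
Therefore $u_\theta-u_{\nu_k}\le\delta_{k-1}+e_k-e_{k-1}\le\delta_k$. As
$\nu_{k-1}\le_{cx}\nu_k$, we can choose a maximal element $\rho$ of
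$\mathcal A(\sigma_{k-1},\theta,\nu_k)$, and then a maximal element $\sigma_k$ of
$\mathcal A(\rho,+\infty,\nu_k)$. We have $\sigma_k\ge\sigma_{k-1}$, and
$B_{\sigma_k}\sim\nu_k$ by Proposition \ref{prop:max} (i). Since
$\tau_k\le\theta$ and $\sigma_k\ge\rho$, Proposition \ref{prop:max} (ii) yields
\[
b_k(x)\le\E[L^x_\theta-L^x_\rho]\le\delta_k.
\]
This completes the induction. Adding \eqref{eq:over} to $b_k$ gives the first
inequality in \eqref{eq:precise}.

The bound $\delta_k\le(2k-1)\|\bmu-\bnu\|$ implies
$2\delta_k-e_k\le(4k-1)\|\bmu-\bnu\|$. Moreover,
\[
2\delta_k-e_k(x)\le2\sum_{j=1}^{k-1}(\sup e_j-\inf e_j)+2\sup e_k-\inf e_k
\le2\sum_{j=1}^kW_1(\mu_j,\nu_j),
\]
where we used $\inf e_k\le0$ and Lemma \ref{lem:pot}.

It remains to prove \eqref{eq:sharp}. Let $0<h<1/(2m)$, $\eps=h/(m+2)$ and
$x_k=kh$, and let $\mu_0$ be uniform on $\{x_0,\dots,x_{m+1}\}$. For
$1\le k\le m$, set $\tau_k=0$ on $\{B_0\ne0\}$. On $\{B_0=0\}$, let $\tau_k$ be
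the first hitting time of $\{-1,0,1\}$ after the exit time from $(-x_k,x_k)$.
These times are nondecreasing in $k$, and the law of $B_{\tau_k}$ is
\[
\mu_k=\mu_0+\frac{k\eps}2(\delta_{-1}-2\delta_0+\delta_1).
\]
Each of the points $x_0,\dots,x_{m+1}$ has $\mu_k$-mass at least $1/(2(m+2))$, so
\[
\nu_k=\mu_k-\frac{\eps(1-x_k)}{2h}\big(\delta_{x_{k-1}}-2\delta_{x_k}
+\delta_{x_{k+1}}\big)
\]
is a probability measure, and $W_1(\mu_k,\nu_k)\le\eps$. The potentials are given
by
\[
u_{\mu_k}(x)=u_{\mu_0}(x)+k\eps(1-|x|)^+,\qquad
e_k(x)=\eps(1-x_k)\Big(1-\frac{|x-x_k|}h\Big)^+.
\]
It follows that
$u_{\nu_k}(x)-u_{\nu_{k-1}}(x)=\eps(1-|x|)^+-e_k(x)+e_{k-1}(x)$ is nonnegative
and vanishes at $x=x_k$. In particular $\bnu$ is admissible.

Let $\sigma\in\T(\bnu)$. By \eqref{eq:tanaka}, no local time is accumulated at
$x_k$ between $\sigma_{k-1}$ and $\sigma_k$. By Lemma \ref{lem:T} (b), on the
event $\{B_{\sigma_{k-1}}\le x_k\}$ the path therefore stays in $(-\infty,x_k]$
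during $[\sigma_{k-1},\sigma_k]$. By induction, on $\{B_0=0\}$ it stays in
$(-\infty,x_m]$ until $\sigma_m$. Take $x=x_{m+1}$. Then $L^x_{\sigma_m}=0$ on
$\{B_0=0\}$, whereas $L^x_{\tau_m}=0$ on $\{B_0\ne0\}$. Since $e_m(x)=0$, we
obtain
\[
\E\big[|L^x_{\tau_m}-L^x_{\sigma_m}|\big]=\E[L^x_{\tau_m}]+\E[L^x_{\sigma_m}]
=2m\eps\big(1-(m+1)h\big).
\]
This gives \eqref{eq:sharp} for $h$ small enough.
\end{proof}

\section{One marginal and a deterministic starting point}\label{sec:log}

In this section $m=1$ and $B_0=0$, so that the admissible measures are the
centred ones. By a randomisation we mean the passage to a product space on which
finitely many random variables, independent of $\F_\infty$, are added to $\F_0$.
After a randomisation, $B$ is still a Brownian motion and the elements of $\T$
are still in $\T$.

\subsection{Stability inequality for the stopped paths}

\begin{theorem}\label{thm:log}
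Let $p>1$ and $K>0$. Let $\mu,\nu$ be centred probability measures whose moments
of order $p$ are at most $K^p$, and let $\tau\in\T(\mu)$. After a randomisation,
there exists $\sigma\in\T(\nu)$ such that
\[
\E[d(\tau,\sigma)]\le C_pK\,\omega\Big(\frac{W_1(\mu,\nu)}K\Big).
\]
\end{theorem}

\begin{example}\label{ex:log}
The modulus $\omega$ is optimal, even for measures supported on $[-1,1]$. For
$0<\eps<1$, let $\mu=\delta_0$ and
$\nu=\frac1{1+\eps}\delta_{-\eps}+\frac\eps{1+\eps}\delta_1$, so that
$\eps\le W_1(\mu,\nu)\le2\eps$. The only embedding of $\mu$ is $\tau=0$, the only
embedding of $\nu$ is the exit time $\sigma$ from $(-\eps,1)$, and
\[
\E[d(\tau,\sigma)]\ge\E\Big[\sup_{t\le\sigma}B_t\Big]
=\int_0^1\frac\eps{y+\eps}\,dy=\eps\ln\Big(1+\frac1\eps\Big).
\]
\end{example}

For a centred $\mu$ and $\eps>0$, Lemma \ref{lem:pot} allows us to define a
centred probability measure $\mu^\eps$ by
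\[
u_{\mu^\eps}(x)=\max\big(u_\mu(x)-\eps,\ |x|\big).
\]
The next proposition, proved in Section \ref{sec:short}, says that any embedding
of $\mu$ can be shortened into an embedding of $\mu^\eps$ at a small cost.

\begin{proposition}\label{prop:short}
Let $p>1$ and $\eps>0$. Let $\mu$ be centred with moment of order $p$ at most
$1$, and let $\tau\in\T(\mu)$. After a randomisation, there exists
$\rho\in\T(\mu^\eps)$ such that $\rho\le\tau$ and
$\E[d(\rho,\tau)]\le C_p\,\omega(\eps)$.
\end{proposition}

To go from $\mu^\eps$ to $\nu$, we use the following theorem of Jourdain and
Margheriti \cite{JM}. If $\eta,\nu\in\mathcal P_1(\R)$ and $\eta\le_{cx}\nu$,
then there is a Markov kernel $\pi(x,dy)$ such that
$\int_\R\eta(dx)\,\pi(x,\cdot)=\nu$, the measure $\pi(x,\cdot)$ has mean $x$ for
$\eta$-almost all $x$, and
\begin{equation}\label{eq:JM}
\int_{\R^2}|y-x|\,\eta(dx)\,\pi(x,dy)\le2W_1(\eta,\nu).
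\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:log}]
By Brownian scaling we may suppose $K=1$, and we may suppose that
$\eps=W_1(\mu,\nu)$ is positive. We have $u_\nu\ge u_\mu-\eps$ by Lemma
\ref{lem:pot} and $u_\nu(x)\ge|x|$ by Jensen's inequality, so
$\mu^\eps\le_{cx}\nu$. The function
$u_\mu(x)-u_{\mu^\eps}(x)=\min(u_\mu(x)-|x|,\eps)$ is nondecreasing on $\R_-$ and
nonincreasing on $\R_+$, so its total variation is at most $2\eps$. By Lemma
\ref{lem:pot} again, $W_1(\mu,\mu^\eps)\le\eps$, hence
$W_1(\mu^\eps,\nu)\le2\eps$.

Let $\rho$ be given by Proposition \ref{prop:short} and let $\pi$ satisfy
\eqref{eq:JM} with $\eta=\mu^\eps$. Every centred law is a mixture of centred
laws with at most two atoms, and the mixing measure can be chosen to depend
measurably on the law (see Chapter 14 of \cite{Kallenberg}). With one more
independent random variable, we can thus draw an $\F_\rho$-measurable pair
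$X_-\le B_\rho\le X_+$ such that, for
\[
\sigma=\inf\{t\ge\rho\mid B_t\notin(X_-,X_+)\},
\]
the conditional law of $B_\sigma$ given $B_\rho$ is $\pi(B_\rho,\cdot)$. Then
$B_\sigma\sim\nu$. Given $\F_\rho$, the process after $\rho$ stopped at $\sigma$
is a bounded martingale. As $B_\sigma$ is integrable, it follows that
$B_{t\wedge\sigma}=\E[B_\sigma|\F_t]$, and therefore $\sigma\in\T(\nu)$.

By \eqref{eq:JM}, $\E[|B_\sigma-B_\rho|]\le4\eps$, and
$\E[|B_\sigma-B_\rho|^p]\le2^p$. Lemma \ref{lem:doob} gives
$\E[d(\rho,\sigma)]\le C_p\,\omega(\eps)$. We conclude by the triangle inequality
for $d$.
\end{proof}

\subsection{Shortening of an embedding}\label{sec:short}

We shall measure the discarded pieces of paths against a local length scale
$\phi$. The next lemma bounds their size in terms of their starting points and of
their expected local times.

\begin{lemma}\label{lem:scale}
There is a universal constant $C$ with the following property. Let
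$\phi:\R\to(0,+\infty)$ be $1$-Lipschitz, and let $\rho\le\tau$ be elements of
$\T$ such that $\E[d(\rho,\tau)]<+\infty$. Then
\[
\E[d(\rho,\tau)]\le C\Big(\E\big[\phi(B_\rho)\1_{\{\rho<\tau\}}\big]
+\int_\R\frac{u_\tau(x)-u_\rho(x)}{\phi(x)}\,dx\Big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:scale}]
Denote by $a$ and $b$ the two terms in the parentheses, which we may suppose
finite. Let $Y=\sup_{\rho\le t\le\tau}|B_t-B_\rho|$ and
$s=\E[\sqrt{\tau-\rho}]<+\infty$. Since $\phi(B_t)\le\phi(B_\rho)+Y$ on
$[\rho,\tau]$,
\[
\tau-\rho\le\big(\phi(B_\rho)\1_{\{\rho<\tau\}}+Y\big)
\int_\rho^\tau\frac{dt}{\phi(B_t)}.
\]
The last integral has expectation $b$, by the occupation formula and
\eqref{eq:tanaka}. The Cauchy--Schwarz inequality and \eqref{eq:davis} yield
$s^2\le(a+c_0s)b$. Hence $s\le c_0b+\sqrt{ab}$, and
$\E[d(\rho,\tau)]\le(1+c_0)s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:short}]
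Let $\ell(x)=\E[L^x_\tau]=u_\mu(x)-|x|$. For $x\ge0$ we have
$\ell(\pm x)=2\,\E[(\pm B_\tau-x)^+]$. On each half-line, $\ell$ is thus convex
and $2$-Lipschitz, and it decreases strictly with $|x|$ as long as it is
positive. Moreover,
\begin{equation}\label{eq:tail}
\ell(0)=\E[|B_\tau|]\le1\quad\text{and}\quad\ell(x)\le2|x|^{1-p}.
\end{equation}

\emph{Step 1: reaching $\mu^\eps$ exactly.} Let $\alpha\le\tau$ be a stopping
time such that $u_\alpha\le u_{\mu^\eps}$, and let $\rho$ be maximal in
$\mathcal A(\alpha,\tau,\mu^\eps)$. Proposition \ref{prop:max} (ii) gives
$u_\rho\ge u_\mu-\eps$. Since also $u_\rho(x)\ge|x|$ and
$u_\rho\le u_{\mu^\eps}$, we get
\begin{equation}\label{eq:exact}
B_\rho\sim\mu^\eps\quad\text{and}\quad u_\tau-u_\rho=\min(\ell,\eps).
\end{equation}
If $\ell(0)<2\eps$, we take $\alpha=0$. Then
$\E[|B_\tau-B_\rho|]\le2\ell(0)\le4\eps$, and Lemma \ref{lem:doob} concludes.
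From now on $\ell(0)\ge2\eps$, and our task is to choose $\alpha$.

\emph{Step 2: stopping at a random level.} Let $J\ge1$ be the integer such that
$2^J\eps\le\ell(0)<2^{J+1}\eps$. For $0\le j\le J-1$, let
$\lambda_j=2^{-j}\ell(0)$, and let $x_j^-\le0\le x_j^+$ be defined by
$\ell(x_j^\pm)=\lambda_j$. Let $H_j$ be the exit time from
$I_j=(x_j^-,x_j^+)$. In particular $x_0^\pm=0$, $I_0=\emptyset$ and $H_0=0$. We
add to $\F_0$ an independent random variable $N$ with values in
$\{0,\dots,J-1\}$ such that $\PP(N\le j)=2^{j+1-J}$, and we set
\[
\alpha=\tau\wedge H_N.
\]
If $x\notin I_j$ and $N\le j$, then $L^x_\alpha=0$. By independence,
$u_\tau(x)-u_\alpha(x)\ge2^{j+1-J}\ell(x)$ for $x\notin I_j$. When
$x\in I_{j+1}\setminus I_j$ with $j\le J-2$, this lower bound is at least
$2^{j+1-J}\lambda_{j+1}\ge\eps$. When $x\notin I_{J-1}$ and $j=J-1$, it equals
$\ell(x)$. So $u_\tau-u_\alpha\ge\min(\ell,\eps)$, that is
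$u_\alpha\le u_{\mu^\eps}$. Let $\rho$ be given by Step 1. For later use, note
that
\begin{equation}\label{eq:weights}
\sum_{j=0}^{J-1}\PP(N=j)\lambda_j\le J\,2^{1-J}\ell(0)\le4J\eps.
\end{equation}

\emph{Step 3: the length scale.} Let $w_0^\pm=\lambda_0/2$, and
$w_j^\pm=|x_j^\pm-x_{j-1}^\pm|$ for $1\le j\le J-1$. Between $x^\pm_{j-1}$ and
$x^\pm_j$, the function $\ell$ drops by $\lambda_j$. We therefore have
\begin{equation}\label{eq:ratio}
w_{j+1}^\pm\ge w_j^\pm/2,\qquad0\le j\le J-2,
\end{equation}
by the Lipschitz property of $\ell$ when $j=0$ and by its convexity when $j\ge1$.
Let $\phi$ be the continuous function which equals $w_j^\pm$ at $x_j^\pm$, is
affine between two consecutive such points, and has slope $1$ on
$[x_{J-1}^+,+\infty)$ and slope $-1$ on $(-\infty,x_{J-1}^-]$. Between $x_j^\pm$
and $x_{j+1}^\pm$, the absolute value of its slope is
$|1-w_j^\pm/w_{j+1}^\pm|\le1$. So $\phi$ is positive and $1$-Lipschitz.

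With $r=w_{j+1}^+/w_j^+\ge1/2$, and with $\frac{\ln r}{r-1}$ understood as $1$
when $r=1$,
\[
\int_{x_j^+}^{x_{j+1}^+}\frac{dx}{\phi(x)}=\ln r+\frac{\ln r}{r-1}
\le\ln\frac{w_{j+1}^+}{w_j^+}+2.
\]
Let $R=(2/\eps)^{1/(p-1)}$. By \eqref{eq:tail}, $\ell(R)\le\eps<\lambda_{J-1}$,
so $R\ge x_{J-1}^+$. The logarithms telescope, and since $\phi(0)\ge\eps$ we
obtain
\[
\int_0^{2R}\frac{dx}{\phi(x)}\le2J+\ln\frac{\phi(2R)}{\phi(0)}
\le2J+\ln\Big(1+\frac{2R}\eps\Big).
\]
For $x\ge2R$ we have $\phi(x)\ge x/2$, so
$\int_{2R}^{+\infty}\ell(x)\phi(x)^{-1}\,dx\le2\eps/(p-1)$ by \eqref{eq:tail}.
The same estimates hold on $\R_-$. As $J\le\log_2(1/\eps)$, we deduce from
\eqref{eq:exact} that
\begin{equation}\label{eq:b}
\int_\R\frac{u_\tau(x)-u_\rho(x)}{\phi(x)}\,dx\le C_p\,\omega(\eps).
\end{equation}

\emph{Step 4: the starting points of the discarded pieces.} For $1\le j\le J-1$,
let $A_j^\pm=\{H_j<\tau,\ B_{H_j}=x_j^\pm\}$. By Lemma \ref{lem:T} (b),
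\[
\E\big[|B_\tau-x_j^\pm|\1_{A_j^\pm}\big]\le\ell(x_j^\pm)=\lambda_j.
\]
By optional stopping and Jensen's inequality,
\[
w_j^+\,\PP(A_j^+)\le\E\big[(B_{\tau\wedge H_j}-x_{j-1}^+)^+\big]
\le\E\big[(B_\tau-x_{j-1}^+)^+\big]=\frac{\lambda_{j-1}}2=\lambda_j,
\]
and similarly $w_j^-\,\PP(A_j^-)\le\lambda_j$. Consequently,
\[
\E\big[\phi(B_{H_j})\1_{\{H_j<\tau\}}\big]+\E\big[|B_\tau-B_{\tau\wedge H_j}|\big]
\le4\lambda_j.
\]
This also holds for $j=0$, since $\phi(0)=\lambda_0/2$ and
$\E[|B_\tau|]=\lambda_0$. We now use the Lipschitz property of $\phi$, the
equality $B_\rho-B_\alpha=\E[B_\tau-B_\alpha|\F_\rho]$, the independence of $N$
and \eqref{eq:weights}, to get
\begin{equation}\label{eq:a}
\E\big[\phi(B_\rho)\1_{\{\rho<\tau\}}\big]
\le\E\big[\phi(B_\alpha)\1_{\{\alpha<\tau\}}\big]+\E[|B_\tau-B_\alpha|]
\le16J\eps.
\end{equation}
Finally, $\E[d(\rho,\tau)]$ is finite by Doob's inequality in $L^p$ and
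\eqref{eq:davis}. The conclusion follows from Lemma \ref{lem:scale},
\eqref{eq:b} and \eqref{eq:a}.
\end{proof}

\section{Application to the optimal Skorokhod embedding problem}\label{sec:OSEP}

Fix $\mu_0$ and a Borel reward $\Phi:C(\R_+,\R)\times\R_+^m\to\R$ such that
$\Phi(B,0,\dots,0)$ is integrable. For an admissible $\bmu$, let
\[
\val(\bmu)=\sup\E[\Phi(B,\tau_1,\dots,\tau_m)],
\]
where the supremum is over all filtered spaces carrying a Brownian motion with
initial law $\mu_0$ and all $\tau\in\T(\bmu)$. We consider two conditions, each
required to hold a.s.\ for all nondecreasing $m$-tuples of times $s$ and $t$:
\begin{align}
|\Phi(B,s)-\Phi(B,t)|&\le\sum_{k=1}^m\int_\R|L^x_{s_k}-L^x_{t_k}|\,\kappa(dx)
\quad\text{for a finite measure }\kappa,\tag{L}\label{eq:L}\\
|\Phi(B,s)-\Phi(B,t)|&\le\sum_{k=1}^md(s_k,t_k).\tag{D}\label{eq:D}
\end{align}
Condition \eqref{eq:L} covers Lipschitz options on local times and on the
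variance realised in a bounded corridor. Condition \eqref{eq:D} covers Lipschitz
options on the running extrema and on the realised volatility. Neither condition
compares two different paths, so $\Phi$ need not be continuous in its first
variable.

\begin{proposition}\label{prop:value}
Let $\bmu$ and $\bnu$ be admissible.
\begin{enumerate}[(i)]
\item Under \eqref{eq:L},
$|\val(\bmu)-\val(\bnu)|\le m(2m+1)\,\kappa(\R)\,\|\bmu-\bnu\|$.
\item Under \eqref{eq:D}, if the moments of order $p>1$ of $\mu_m$ and $\nu_m$
are at most $K^p$, then
\[
|\val(\bmu)-\val(\bnu)|\le C_p\,m^{3/2}\sqrt{K\|\bmu-\bnu\|}.
\]
\item If in addition to the assumptions of (ii) we have $m=1$ and
$\mu_0=\delta_0$, then
\[
|\val(\mu)-\val(\nu)|\le C_pK\,\omega\big(W_1(\mu,\nu)/K\big).
\]
\end{enumerate}
None of these three moduli of continuity can be improved, up to the constants.
\end{proposition}

\begin{proof}
Comparison with $\Phi(B,0,\dots,0)$ shows that the values are finite. Given an
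embedding $\tau$ of $\bmu$, we bound $\E[\Phi(B,\tau)]-\E[\Phi(B,\sigma)]$ with
the embedding $\sigma$ of $\bnu$ provided by Theorem \ref{thm:main}, Corollary
\ref{cor:time} (iii) or Theorem \ref{thm:log} respectively. We then take the
supremum over $\tau$ and exchange $\bmu$ and $\bnu$.

For optimality, take $m=1$. In (i), the reward $L^x_t$ has value
$u_\mu(x)-u_{\mu_0}(x)$. In (ii), take the reward $\sqrt t$ and the Gaussian
example of the introduction. In (iii), take the reward $\sup_{r\le t}B_r$ and
Example \ref{ex:log}.
\end{proof}

Rewards which are Lipschitz in the time variables are handled in the same way by
Corollary \ref{cor:time} (i) and (ii).

\begin{remark}\label{rk:Guo}
Suppose that the moments of order $p$ of $\mu$ and $\nu$ are at most $1$, and let
$r\in(0,1]$ be their L\'evy distance. Integrating the inequalities
$F_\nu(x-r)-r\le F_\mu(x)\le F_\nu(x+r)+r$ over $[-R,R]$ and bounding the tails
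gives $W_1(\mu,\nu)\le2r(1+2R)+2R^{1-p}$. The choice $R=r^{-1/p}$ yields
$W_1(\mu,\nu)\le8r^{(p-1)/p}$. So Proposition \ref{prop:value} (iii) implies the
bound $C_p\,r^{(p-1)/p}\ln(2+1/r)$. The bound of \cite{Guo}, for bounded rewards
invariant under time changes, is of order $r^{(p-1)/(2p)}$.
\end{remark}

We turn to the situation studied in \cite{Guo}, where only finitely many calls
are traded. Let $z_1<\dots<z_n$ be strikes such that $z_1\le-R$ and $z_n\ge R$
for some $R>0$, and let $\Delta=\max_i(z_{i+1}-z_i)$. Let $\bmu$ be admissible,
with the moment of order $p>1$ of $\mu_m$ at most $K^p$. We denote by
$\overline\val$ the supremum of $\val(\bnu)$ over the admissible $\bnu$ which
satisfy the same moment bound and
\[
\int_\R(y-z_i)^+\,\nu_k(dy)=\int_\R(y-z_i)^+\,\mu_k(dy)\quad\text{for all }i,k.
\]

\begin{corollary}\label{cor:strikes}
Let $\eta=\Delta+K^pR^{1-p}$. Then $\overline\val-\val(\bmu)$ is nonnegative. It
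is at most $2m(2m+1)\kappa(\R)\,\eta$ under \eqref{eq:L}, at most
$C_p\,m^{3/2}\sqrt{K\eta}$ under \eqref{eq:D}, and at most
$C_pK\,\omega(\eta/K)$ under \eqref{eq:D} when $m=1$ and $\mu_0=\delta_0$.
\end{corollary}

\begin{proof}
Since $\omega$ is nondecreasing and $\omega(2\eps)\le2\omega(\eps)$, it is enough
by Proposition \ref{prop:value} and Lemma \ref{lem:pot} to check that
$W_1(\mu_k,\nu_k)\le2\eta$ for each competitor $\bnu$. The functions $F_{\mu_k}$
and $F_{\nu_k}$ have the same average $f_i$ on $[z_i,z_{i+1}]$. Set $f_0=0$ and
$f_n=1$. By monotonicity, both functions take their values in
$[f_{i-1},f_{i+1}]$ on $(z_i,z_{i+1})$, so
\[
\int_{z_1}^{z_n}|F_{\mu_k}-F_{\nu_k}|\le\Delta\sum_{i=1}^{n-1}(f_{i+1}-f_{i-1})
\le2\Delta.
\]
The two measures have the same mean, so they give the same price to the call with
strike $z_n$ and to the put with strike $z_1$. The integral outside $[z_1,z_n]$
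is therefore at most $2\int_\R(|y|-R)^+\,\mu_k(dy)\le2K^pR^{1-p}$.
\end{proof}

A Lipschitz value has bounded supergradients. This provides an optimiser of the
dual problem of \cite{GTT} in the form of portfolios of straddles whose total
size does not depend on the marginals. For general rewards, dual attainment
requires a relaxed formulation; see Beiglb\"ock, Nutz and Stebegg \cite{BNS}.

\begin{corollary}
Assume \eqref{eq:L} and let $\bmu$ be admissible. There exist signed measures
$\eta_1,\dots,\eta_m$ on $\R$ with $\sum_k|\eta_k|(\R)\le m(2m+1)\kappa(\R)$ such
that, with $\psi_k(y)=\int_\R(|y-x|-|x|)\,\eta_k(dx)$,
\[
\val(\bmu)=\sum_{k=1}^m\int_\R\psi_k\,d\mu_k
+\sup\E\Big[\Phi(B,\tau)-\sum_{k=1}^m\psi_k(B_{\tau_k})\Big],
\]
where the supremum is over all filtered spaces and all $\tau_1\le\dots\le\tau_m$
in $\T$.
\end{corollary}

\begin{proof}
Through $\bnu\mapsto(u_{\nu_k}-u_{\mu_0})_{1\le k\le m}$, we identify the
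admissible tuples with a convex subset $\mathcal C$ of $C_0(\R)^m$, endowed with
the maximum of the uniform norms. On $\mathcal C$ the function $\val$ is concave,
since two embeddings can be mixed by tossing a coin at time $0$. It is Lipschitz
with constant $\Gamma=m(2m+1)\kappa(\R)$ by Proposition \ref{prop:value} (i). So
$f\mapsto\sup_{g\in\mathcal C}(\val(g)-\Gamma\|f-g\|)$ is a concave and
$\Gamma$-Lipschitz extension of $\val$ to $C_0(\R)^m$. By the theorems of
Hahn--Banach and Riesz, it has at $\bmu$ a supergradient $(\eta_k)_k$ of norm at
most $\Gamma$. For all admissible $\bnu$,
\[
\val(\bnu)-\val(\bmu)\le\sum_{k=1}^m\int_\R(u_{\nu_k}-u_{\mu_k})\,d\eta_k
=\sum_{k=1}^m\int_\R\psi_k\,d(\nu_k-\mu_k).
\]
The supremum in the statement is that of $\val(\bnu)-\sum_k\int\psi_k\,d\nu_k$
over the admissible $\bnu$. By the last inequality it is attained at $\bnu=\bmu$.
\end{proof}

\section{Appendix}\label{sec:app}

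We collect here the classical facts used above; see \cite{Chacon,Obloj} for
potentials and \cite{RY} for stochastic calculus.

\begin{lemma}\label{lem:pot}
Let $\mu,\nu\in\mathcal P_1(\R)$ have the same mean. Then $u_\mu''=2\mu$ in the
sense of distributions. The function $e=u_\mu-u_\nu$ vanishes at infinity and has
total variation $2W_1(\mu,\nu)$, and
\[
\|e\|_\infty\le\sup e-\inf e\le W_1(\mu,\nu).
\]
Every convex function $u:\R\to\R$ such that $u(x)-|x|$ vanishes at infinity is
the potential of a centred probability measure.
\end{lemma}

\begin{proof}
The right derivative of $u_\mu$ is $2F_\mu-1$. If $\bar x$ is the mean of $\mu$,
then $u_\mu(x)-|x-\bar x|\to0$ as $|x|\to+\infty$ by dominated convergence. This
gives the assertions on $u''_\mu$, on the limits of $e$ and on its total
variation. A function which vanishes at both ends of $\R$ has
$\inf e\le0\le\sup e$, and its total variation is at least $2(\sup e-\inf e)$.

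For the last assertion, $\eta=u''/2$ is a probability measure, since $u'$ goes
from $-1$ to $1$. Integrating twice gives
$u(x)-x=2\int_\R(y-x)^+\,\eta(dy)$ and $u(x)+x=2\int_\R(x-y)^+\,\eta(dy)$. The
sum and the difference of these equalities show that $u=u_\eta$ and that $\eta$
is centred.
\end{proof}

\begin{lemma}\label{lem:T}
\begin{enumerate}[(a)]
\item The maximum of two elements of $\T$ is in $\T$, and so is any stopping time
smaller than an element of $\T$.
\item If $\alpha\le\beta$ are in $\T$, $A\in\F_\alpha$ and $x\in\R$, then
\[
\E\big[(L^x_\beta-L^x_\alpha)\1_A\big]
=\E\big[(f(B_\beta-x)-f(B_\alpha-x))\1_A\big]
\]
for each of the functions $f(y)=|y|$, $f(y)=2y^+$ and $f(y)=2y^-$.
\item Let $(\rho_n)_n$ be a nondecreasing sequence in $\T$ such that the law of
each $B_{\rho_n}$ is smaller than $\nu\in\mathcal P_1(\R)$ in the convex order.
Then its limit $\rho$ is in $\T$, and $u_\rho\le u_\nu$.
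\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (a) follows from
$|B_{t\wedge(\tau\vee\sigma)}|\le|B_{t\wedge\tau}|+|B_{t\wedge\sigma}|$ and
optional stopping. By Tanaka's formula, $f(B_t-x)-L^x_t$ is a martingale. We
apply optional stopping at $\alpha\wedge n$ and $\beta\wedge n$ on the event
$A\cap\{\alpha\le n\}$, and let $n\to+\infty$. Uniform integrability and monotone
convergence give (b).

In (c), we have $\E[L^0_\rho]\le u_\nu(0)$ by (b). Since $L^0_\infty=+\infty$
a.s., $\rho$ is a.s.\ finite. The domination in the convex order makes
$(B_{\rho_n})_n$ uniformly integrable, so $B_{\rho_n}\to B_\rho$ in $L^1$ and
$u_\rho\le u_\nu$. Passing to the limit in
$B_{t\wedge\rho_n}=\E[B_{\rho_n}|\F_t]$ shows that $\rho\in\T$.
\end{proof}

For finite stopping times $\alpha\le\beta$, let
$Y=\sup_{\alpha\le t\le\beta}|B_t-B_\alpha|$, so that
$d(\alpha,\beta)=\sqrt{\beta-\alpha}+Y$. The Burkholder--Davis--Gundy inequality
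for the martingale $B_{t\wedge\beta}-B_{t\wedge\alpha}$ provides a universal
constant $c_0$ such that
\begin{equation}\label{eq:davis}
c_0^{-1}\,\E\big[\sqrt{\beta-\alpha}\big]\le\E[Y]
\le c_0\,\E\big[\sqrt{\beta-\alpha}\big].
\end{equation}

\begin{lemma}\label{lem:doob}
Let $p>1$ and $\eps>0$. Let $\alpha\le\beta$ in $\T$ be such that
$\E[|B_\beta-B_\alpha|]\le4\eps$ and $\E[|B_\beta-B_\alpha|^p]\le2^p$. Then
$\E[d(\alpha,\beta)]\le C_p\,\omega(\eps)$.
\end{lemma}

\begin{proof}
Doob's maximal inequality gives $\PP(Y>y)\le\min(1,4\eps/y,2^p/y^p)$. We
integrate this bound separately on $(0,\eps)$, $(\eps,y_0)$ and $(y_0,+\infty)$,
where $y_0=\max(\eps,\eps^{-1/(p-1)})$, and obtain
\[
\E[Y]\le\eps+4\eps\ln\frac{y_0}\eps+\frac{2^p\eps}{p-1}\le C_p\,\omega(\eps).
\]
It remains to apply \eqref{eq:davis}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} J.~Backhoff-Veraguas and G.~Pammer. Stability of martingale optimal
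transport and weak optimal transport. \emph{Ann. Appl. Probab.}, 32:721--752,
2022.

\bibitem{BCH} M.~Beiglb\"ock, A.~M.~G. Cox and M.~Huesmann. Optimal transport and
Skorokhod embedding. \emph{Invent. Math.}, 208:327--400, 2017.

\bibitem{BCH2} M.~Beiglb\"ock, A.~M.~G. Cox and M.~Huesmann. The geometry of
multi-marginal Skorokhod embedding. \emph{Probab. Theory Related Fields},
176:1045--1096, 2020.

\bibitem{BJMP} M.~Beiglb\"ock, B.~Jourdain, W.~Margheriti and G.~Pammer.
Approximation of martingale couplings on the line in the adapted weak topology.
\emph{Probab. Theory Related Fields}, 183:359--413, 2022.

\bibitem{BNS} M.~Beiglb\"ock, M.~Nutz and F.~Stebegg. Fine properties of the
optimal Skorokhod embedding problem. \emph{J. Eur. Math. Soc.}, 24:1389--1429,
2022.

\bibitem{BJ} M.~Br\"uckerhoff and N.~Juillet. Instability of martingale optimal
transport in dimension $d\ge2$. \emph{Electron. Commun. Probab.}, 27, 2022.

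\bibitem{Chacon} R.~V. Chacon. Potential processes. \emph{Trans. Amer. Math.
Soc.}, 226:39--58, 1977.

\bibitem{CW} R.~V. Chacon and J.~B. Walsh. One-dimensional potential embedding.
In \emph{S\'eminaire de Probabilit\'es X}, Lecture Notes in Math. 511, pages
19--23. Springer, 1976.

\bibitem{Guo} G.~Guo. A stability result on optimal Skorokhod embedding.
arXiv:1701.08204, 2017.

\bibitem{GO} G.~Guo and J.~Ob\l\'oj. Computational methods for martingale optimal
transport problems. \emph{Ann. Appl. Probab.}, 29:3311--3347, 2019.

\bibitem{GTT} G.~Guo, X.~Tan and N.~Touzi. Optimal Skorokhod embedding under
finitely many marginal constraints. \emph{SIAM J. Control Optim.},
54:2174--2201, 2016.

\bibitem{Hobson} D.~Hobson. Robust hedging of the lookback option. \emph{Finance
Stoch.}, 2:329--347, 1998.

\bibitem{JM} B.~Jourdain and W.~Margheriti. A new family of one dimensional
martingale couplings. \emph{Electron. J. Probab.}, 25, no.~136, 2020.

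\bibitem{Juillet} N.~Juillet. Stability of the shadow projection and the
left-curtain coupling. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.},
52:1823--1843, 2016.

\bibitem{Kallenberg} O.~Kallenberg. \emph{Foundations of Modern Probability}.
Springer, second edition, 2002.

\bibitem{Obloj} J.~Ob\l\'oj. The Skorokhod embedding problem and its offspring.
\emph{Probab. Surv.}, 1:321--390, 2004.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian
Motion}. Springer, third edition, 1999.

\bibitem{Rost} H.~Rost. The stopping distributions of a Markov process.
\emph{Invent. Math.}, 14:1--16, 1971.

\bibitem{Wiesel} J.~Wiesel. Continuity of the martingale optimal transport
problem on the real line. \emph{Ann. Appl. Probab.}, 33:4645--4692, 2023.

\end{thebibliography}

\end{document}
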